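\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb}

\title{A short proof of the cohomological characterisation of Yu's property A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
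Brodzki, Niblo and Wright showed that a metric space has Yu's property A exactly when either of two analogues of bounded cohomology vanishes, and exactly when the space carries an asymptotically invariant mean. We give a short, self-contained proof which treats both cohomology theories at once. Averaging against any controlled family of probability measures fixes every asymptotically invariant cochain, and this reduces the theorem to an elementary lemma on exact and approximate solutions of a linear equation.
\end{abstract}

\maketitle

Amenability of a countable discrete group $G$ has an exact formulation, the existence of an invariant mean, and an approximate one, Reiter's condition, which asks for a sequence of almost invariant probability measures. A theorem of Johnson and Ringrose \cite{Johnson} adds a third.

\begin{thm*}
Amenability of $G$ is equivalent to the vanishing of its bounded cohomology in all positive degrees, with coefficients in every dual Banach $G$-module.
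\end{thm*}

For metric spaces the role of amenability is played by Yu's property A \cite{Yu}. We take it in the following form, which by \cite{HR} agrees with Yu's when the space has bounded geometry. Balls are closed throughout.

\begin{defn}\label{A}
A metric space $X$ has \emph{property A} if there are maps $f_n:X\to\Prob(X)\subseteq\ell^1(X)$ and numbers $S_n\in\N$ such that each $f_n(x)$ is supported in $B_{S_n}(x)$ and, for every $R$,
\[
\sup_{\dist(x_0,x_1)\le R}\|f_n(x_1)-f_n(x_0)\|_{\ell^1}\to0\quad\text{as }n\to\infty.
\]
\end{defn}

Answering a question of Higson, Brodzki, Niblo and Wright \cite{BNW} found the counterpart of the Johnson--Ringrose theorem for property A. Their coefficients are \emph{$X$-modules}. Such a module $\V$ is a Banach space $V$ in which each vector is assigned a set $\supp(v)\subseteq X$, subject to
\begin{itemize}
\item $\supp(0)=\emptyset$, and $\supp(\lambda v)=\supp(v)$ for $\lambda\ne0$;
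\item $\supp(v+w)\subseteq\supp(v)\cup\supp(w)$;
\item $\supp(v)\subseteq\bigcup_n\supp(v_n)$ whenever $v_n\to v$.
\end{itemize}
In particular the vectors supported in a given ball form a closed subspace. The basic examples are $\ell^1(X)$ with the usual supports, $\C$ with all supports empty, and the kernel $\ell^1_0(X)$ of the summation map $\pi:\ell^1(X)\to\C$.

In \cite{BNW} a bicomplex with differentials $D,d$ is completed in two ways, by bounded sequences modulo null sequences and by the double dual. This gives analogues $H_Q,H_W$ of group cohomology and $H_{QA},H_{WA}$ of bounded cohomology. The main result there is that property A is equivalent to the vanishing of a Johnson class in any one of these four theories, to the vanishing of $H_{QA}$ or of $H_{WA}$ in all positive degrees for all modules, and to the existence of an asymptotically invariant mean. We prove all of this, for an arbitrary metric space, as Theorem \ref{main}.

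The original argument treats the two vanishing theorems separately. For $H_{WA}$ it first produces a mean, using a comparison theorem for the two completions and long exact sequences. It then extends convolution to the double dual in each variable in turn, establishes the differential identities for the extended product, and shows by a density and lifting argument that convolution with the mean fixes asymptotically invariant cochains.

None of these steps is needed if one averages with a single $f_n$ at a time. That operator has the form $1+KD$, so it is the identity on the kernel of $D$ in either completion. Each cocycle therefore has a bounded sequence of \emph{exact} primitives, and property A says that they become more and more nearly invariant. One half of Lemma \ref{solve} then supplies an asymptotically invariant primitive, and the other half gives the converse. The lemma involves no geometry, and after it the proof never distinguishes between the completions. The only results we quote are the Hahn--Banach and Banach--Alaoglu theorems.

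The definitions, the splitting $s$ and the idea of averaging it all come from \cite{BNW}. Factorisations through $D$ also occur there, inside the proofs of Theorem 15 and Lemma 18. (We refer throughout to the arXiv version.) Averaging first and taking a weak-* limit afterwards is the method of Monod \cite{Monod} for topologically amenable actions. That paper, like \cite{DN} and \cite{BNNW}, concerns the ordinary bounded cohomology of a group rather than the theories considered here. The ingredients of Lemma \ref{solve} are classical: weak-* compactness, Day's use of the Hahn--Banach theorem \cite{Day}, and the diagonal argument familiar from Kirchberg's $\varepsilon$-test \cite{Kirchberg}. The last of these replaces the reindexing of the $f_n$ in \cite{BNW}.

\section{The controlled bicomplex}

Fix a metric space $X$ and an $X$-module $\V$. Let $p\ge0$ and $q\ge-1$, and write $\bx=(x_0,\dots,x_p)$ and $\by=(y_0,\dots,y_q)$, the latter being empty when $q=-1$. The space $\E^{p,q}=\E^{p,q}(X,\V)$ consists of the functions $\phi:X^{p+1}\times X^{q+1}\to V$ such that, for every $R\in\N$,
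\begin{itemize}
\item the seminorm $\|\phi\|_R=\sup\{\|\phi(\bx,\by)\| : \diam\bx\le R,\ \by\in X^{q+1}\}$ is finite;
\item there is an $S$ with $\supp(\phi(\bx,\by))\subseteq B_S(x_0)$ whenever $\diam(\bx,\by)\le R$.
\end{itemize}
The second condition is called \emph{control of supports}. Centring the ball at another coordinate would only change $S$ to $S+R$. When $p=0$ the seminorms coincide, so $\E^{0,q}$ is a normed space.

Let $\bx^i$ denote $\bx$ with $x_i$ deleted, and similarly for $\by^j$. For $\phi\in\E^{p,q}$ define $D\phi\in\E^{p+1,q}$, $d\phi\in\E^{p,q+1}$ and, if $q\geq0$, $s\phi\in\E^{p,q-1}$ by
\begin{gather*}
D\phi(\bx,\by)=\sum_i(-1)^i\phi(\bx^i,\by),\qquad
d\phi(\bx,\by)=\sum_j(-1)^{p+j}\phi(\bx,\by^j),\\
s\phi(\bx,\by)=(-1)^p\phi(\bx,(x_0,\by)).
\end{gather*}
These substitutions increase neither $\diam\bx$ nor $\diam(\bx,\by)$, so the three maps are continuous and preserve control of supports. The usual cancellation of terms gives
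\begin{equation}\label{identities}
D^2=d^2=Dd+dD=0,\qquad ds+sd=1,
\end{equation}
where the last identity reads $sd=1$ on $\E^{p,-1}$. Applying $\pi$ to the values of a cochain is continuous and commutes with $D$, $d$ and $s$.

In this notation, property A asks for probability-valued elements $f_n\in\E^{0,-1}(X,\ell^1(X))$ with $Df_n\to0$.

\section{Linear equations in generalised completions}

A \emph{pre-Fr\'echet space} is a vector space $F$ with an increasing sequence of seminorms $\|\cdot\|_R$ which together separate points. We write $F^*$ for its continuous dual.

\begin{defn}
The \emph{quotient completion} $F_Q$ is the space of bounded sequences in $F$ modulo null sequences, with seminorms $\|[u_k]\|_R=\limsup_k\|u_k\|_R$. The \emph{weak-* completion} $F_W$ is the double dual of $F$, that is, the space of linear functionals $\eta$ on $F^*$ for which all the seminorms
\[
\|\eta\|_R=\sup\{|\la\eta,\alpha\ra| : \alpha\in F^*,\ |\alpha(\cdot)|\le\|\cdot\|_R\}
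\]
are finite.
\end{defn}

From now on $\sim$ stands for either $Q$ or $W$. Boundedness and convergence in $F_\sim$ refer to these seminorms, and $F$ sits inside $F_\sim$ as the constant sequences or the evaluation functionals.

A continuous linear map $T$ extends to the completions, termwise for $Q$ and by $\la T\eta,\alpha\ra=\la\eta,\alpha\circ T\ra$ for $W$. Extension respects sums and composites, so it preserves identities between operators and finite direct sum decompositions. It also preserves any estimate $\|Tu\|_R\le C\|u\|_S$. For $Q$ take the upper limit, and for $W$ note that $|\alpha|\le\|\cdot\|_R$ implies $|\alpha\circ T|\le C\|\cdot\|_S$.

\begin{lemma}\label{solve}
Let $T:E\to F$ be a continuous linear map from a normed space to a pre-Fr\'echet space.
\begin{enumerate}
\item[(a)] If $b\in F$ and $Tu=b$ for some $u\in E_\sim$, then $Tu_n\to b$ for some sequence $u_n$ in $E$.
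\item[(b)] If $b\in F_\sim$ and $Tu_n\to b$ for some bounded sequence $u_n$ in $E_\sim$, then $Tu=b$ for some $u\in E_\sim$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $Q$, take any sequence representing $u$. For $W$, every $\alpha\in F^*$ which vanishes on $T(E)$ satisfies $\alpha(b)=\la u,\alpha\circ T\ra=0$. By the Hahn--Banach theorem $b$ lies in the closure of $T(E)$, and $F$ is metrisable.

(b) For $W$, the Banach--Alaoglu theorem gives a weak-* cluster point $u$ of the $u_n$. For $\alpha\in F^*$, the number $\la Tu,\alpha\ra$ is a cluster point of the sequence $\la u_n,\alpha\circ T\ra=\la Tu_n,\alpha\ra$, which converges to $\la b,\alpha\ra$. Hence $Tu=b$.

For $Q$, suppose $\|u_n\|<C$ for all $n$, and pass to a subsequence with $\|Tu_n-b\|_n<1/n$. Represent $u_n$ by $(u_{n,k})_k$ and $b$ by $(b_k)_k$. Choose $k_1<k_2<\cdots$ so that
\[
\|u_{n,k}\|<C\quad\text{and}\quad\|Tu_{n,k}-b_k\|_n<1/n\qquad\text{for all }k\ge k_n.
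\]
Put $v_k=u_{n,k}$ for $k_n\le k<k_{n+1}$, and $v_k=0$ for $k<k_1$. Then $(v_k)$ is bounded and $Tv_k-b_k\to0$, so we may take $u=[v_k]$.
\end{proof}

\section{The Johnson class and asymptotically invariant means}

The operators $D,d,s$ act on the completions $\E^{p,q}_\sim$ and still satisfy \eqref{identities}.

\begin{defn}
The cohomology of the total complex of $(\E^{p,q}_\sim)_{p,q\ge0}$, with differential $D+d$, is denoted $H^*_\sim(X,\V)$. A cochain $\phi\in\E^{0,q}_\sim$ is \emph{asymptotically invariant} if $D\phi=0$. For $q\ge0$ these cochains form a complex under $d$, whose cohomology is denoted $H^*_{\sim A}(X,\V)$.
\end{defn}

We write $\one$ for the constant function $1$, both in $\E^{0,-1}(X,\C)$ and in $\E^{0,0}(X,\C)$. The latter defines a class $[\one_\sim]\in H^0_\sim(X,\C)$.

\begin{defn}
A \emph{$\sim$-mean} is an element $\mu\in\E^{0,-1}_\sim(X,\ell^1(X))$ with $D\mu=0$ and $\pi\mu=\one$. A $W$-mean is called an \emph{asymptotically invariant mean}.
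\end{defn}

Define $\delta\in\E^{0,0}(X,\ell^1(X))$ by $\delta(x,y)=\delta_y$, so that $D\delta=0$ and $\pi\delta=\one$. The \emph{Johnson cocycle}
\[
\J=d\delta,\qquad \J(x,(y_0,y_1))=\delta_{y_1}-\delta_{y_0},
\]
takes values in $\ell^1_0(X)$ and is killed by both $D$ and $d$. It therefore gives a class $[\J_\sim]\in H^1_{\sim A}(X,\ell^1_0(X))$.

The class of $\J$ in $H^1_\sim(X,\ell^1_0(X))$ is the one denoted $D[\one_\sim]$ in \cite{BNW}, where it is defined as the image of $[\one_\sim]$ under a connecting map. Indeed, multiplication by $\delta_{x_0}$ continuously splits the exact sequence
\[
0\to\E^{p,q}(X,\ell^1_0(X))\to\E^{p,q}(X,\ell^1(X))\xrightarrow{\pi}\E^{p,q}(X,\C)\to0,
\]
which consequently stays exact after completion. The connecting map is computed by lifting $\one$ to $\delta$ and forming $(D+d)\delta=\J$.

\begin{prop}\label{converse}
Each of the following statements implies the next.
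\begin{enumerate}
\item[(i)] $[\J_\sim]=0$ in $H^1_{\sim A}(X,\ell^1_0(X))$.
\item[(ii)] $D[\one_\sim]=0$ in $H^1_\sim(X,\ell^1_0(X))$.
\item[(iii)] $[\one_\sim]$ lies in the image of $\pi_*:H^0_\sim(X,\ell^1(X))\to H^0_\sim(X,\C)$.
\item[(iv)] $X$ has a $\sim$-mean.
\item[(v)] $X$ has property A.
\end{enumerate}
\end{prop}

\begin{proof}
Statements (i) and (ii) both say that some $\psi\in\E^{0,0}_\sim(X,\ell^1_0(X))$ satisfies $D\psi=0$ and $d\psi=\J$. In that case $m=\delta-\psi$ satisfies
\[
Dm=0,\qquad dm=0,\qquad \pi m=\one.
\]
As there are no coboundaries in degree $0$, the existence of such an $m\in\E^{0,0}_\sim(X,\ell^1(X))$ is precisely (iii).

Given such an $m$, put $\mu=sm$. Then $\pi\mu=s\one=\one$. By \eqref{identities} we have $d\mu=m$, and so $D\mu=sdD\mu=-sDm=0$. This is (iv).

Finally, a $\sim$-mean solves the equation $(D\mu,\pi\mu)=(0,\one)$. Lemma \ref{solve}(a) gives $g_n\in\E^{0,-1}(X,\ell^1(X))$ with $Dg_n\to0$ and $\pi g_n\to\one$ uniformly. After discarding finitely many terms we have $\|g_n(x)\|\ge|\pi g_n(x)|\ge\frac12$ for all $x$ and $n$. We make the standard normalisation $f_n(x)=|g_n(x)|/\|g_n(x)\|$, which does not change supports. For non-zero $u,v\in\ell^1(X)$,
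\[
\left\|\frac{|u|}{\|u\|}-\frac{|v|}{\|v\|}\right\|
\le\frac{\bigl\||u|-|v|\bigr\|+\bigl|\|v\|-\|u\|\bigr|}{\|u\|}
\le\frac{2\|u-v\|}{\|u\|}.
\]
Hence $\|Df_n\|_R\le4\|Dg_n\|_R\to0$ for every $R$, and $X$ has property A.
\end{proof}

\section{The vanishing theorem}

Every $d$-cocycle $\phi$ has the primitive $s\phi$, but this need not be asymptotically invariant when $\phi$ is. We improve it by averaging.

\begin{thm}\label{vanishing}
If $X$ has property A, then $H^q_{\sim A}(X,\V)=0$ for all $q\ge1$ and all $X$-modules $\V$.
\end{thm}

\begin{proof}
Take $f_n$ and $S_n$ as in Definition \ref{A}. For each $r\geq 0$ define $K_n:\E^{1,r}\to\E^{0,r}$ by
\[
K_n\zeta(x,\by)=\sum_{z\in B_{S_n}(x)}f_n(x)(z)\,\zeta((x,z),\by).
\]
The sum converges absolutely and $\|K_n\zeta\|\le\|\zeta\|_{S_n}$. If $\diam(x,\by)\le R$, then each tuple $((x,z),\by)$ in the sum has diameter at most $R+S_n$. All the terms, and hence their sum, are then supported in one ball about $x$ whose radius does not depend on $(x,\by)$. So $K_n$ is well defined and continuous.

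Put $A_n=1+K_nD$ on $\E^{0,r}$. Since $D\theta((x,z),\by)=\theta(z,\by)-\theta(x,\by)$ and $f_n(x)$ has total mass $1$,
\begin{align*}
A_n\theta(x,\by)&=\sum_z f_n(x)(z)\,\theta(z,\by),\\
DA_n\theta((x_0,x_1),\by)&=\sum_z\bigl(f_n(x_1)-f_n(x_0)\bigr)(z)\,\theta(z,\by).
\end{align*}
From these formulae we read off
\[
dA_n=A_nd,\qquad\|A_n\theta\|\le\|\theta\|,\qquad\|DA_n\theta\|_R\le\|Df_n\|_R\,\|\theta\|.
\]
Like all operator identities and estimates, these and the identity $A_n=1+K_nD$ remain valid on the completions.

Now let $\phi\in\E^{0,q}_\sim$ satisfy $D\phi=0$ and $d\phi=0$. The sequence $\psi_n=A_ns\phi$ is bounded in $\E^{0,q-1}_\sim$, and
\[
d\psi_n=A_nds\phi=A_n\phi=\phi+K_nD\phi=\phi,\qquad
\|D\psi_n\|_R\le\|Df_n\|_R\,\|s\phi\|\to0.
\]
Apply Lemma \ref{solve}(b) to the map $T=(d,D):\E^{0,q-1}\to\E^{0,q}\oplus\E^{1,q-1}$ with $b=(\phi,0)$. We obtain $\psi\in\E^{0,q-1}_\sim$ with $d\psi=\phi$ and $D\psi=0$, as required.
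\end{proof}

This closes the cycle of implications begun in Proposition \ref{converse}, and yields Theorems 10, 16 and 20 of \cite{BNW} together.

\begin{thm}\label{main}
Let $X$ be a metric space and let $\sim$ be either $Q$ or $W$. The following are equivalent:
\begin{enumerate}
\item $X$ has property A.
\item $H^q_{\sim A}(X,\V)=0$ for all $q\ge1$ and all $X$-modules $\V$.
\item $[\J_\sim]=0$ in $H^1_{\sim A}(X,\ell^1_0(X))$.
\item $D[\one_\sim]=0$ in $H^1_\sim(X,\ell^1_0(X))$.
\item $[\one_\sim]$ lies in the image of $\pi_*:H^0_\sim(X,\ell^1(X))\to H^0_\sim(X,\C)$.
\item $X$ has a $\sim$-mean (for $W$, an asymptotically invariant mean).
\end{enumerate}
In particular the conditions for $Q$ are equivalent to those for $W$.
\end{thm}

\begin{proof}
Theorem \ref{vanishing} is (1)$\implies$(2), and (3) is a special case of (2). Proposition \ref{converse} gives (3)$\implies$(4)$\implies$(5)$\implies$(6)$\implies$(1).
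\end{proof}

\begin{remark}
Suppose a group $G$ acts isometrically on $X$ and on $V$, with $\supp(gv)=g\supp(v)$, and restrict to equivariant cochains before completing. Every construction above preserves equivariance, provided that the $f_n$ used to define $K_n$ are equivariant. So Theorem \ref{main} holds for the equivariant theories, with (1) strengthened to the existence of equivariant maps $f_n$ as in Definition \ref{A}. When $X=G$ is countable, with a proper left-invariant metric, this is Reiter's condition for the measures $f_n(e)$. The same proof thus gives the characterisation of amenability in \cite[Theorem 11]{BNW}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BNNW} J.~Brodzki, G.~A.~Niblo, P.~W.~Nowak and N.~Wright, Amenable actions, invariant means and bounded cohomology. arXiv:1004.0295.

\bibitem{BNW} J.~Brodzki, G.~A.~Niblo and N.~Wright, A cohomological characterisation of Yu's property A for metric spaces. Geom. Topol. \textbf{16} (2012), 391--432. arXiv:1002.5040.

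\bibitem{Day} M.~M.~Day, Amenable semigroups. Illinois J. Math. \textbf{1} (1957), 509--544.

\bibitem{DN} R.~G.~Douglas and P.~W.~Nowak, Invariant expectations and vanishing of bounded cohomology for exact groups. arXiv:1001.0718.

\bibitem{HR} N.~Higson and J.~Roe, Amenable group actions and the Novikov conjecture. J. Reine Angew. Math. \textbf{519} (2000), 143--153.

\bibitem{Johnson} B.~E.~Johnson, Cohomology in Banach algebras. Mem. Amer. Math. Soc. \textbf{127} (1972).

\bibitem{Kirchberg} E.~Kirchberg, Central sequences in $C^*$-algebras and strongly purely infinite algebras. Operator Algebras: The Abel Symposium 2004, Springer, 2006, 175--231.

\bibitem{Monod} N.~Monod, A note on topological amenability. arXiv:1004.0199.

\bibitem{Yu} G.~Yu, The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space. Invent. Math. \textbf{139} (2000), 201--240.

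\end{thebibliography}

\end{document}
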